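\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bL}{\mathbb L}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Polynomial graphs in Minkowski space]{The polynomial Bernstein problem in Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all hypersurfaces of zero mean curvature in Minkowski space that are graphs of real polynomials in a timelike or a lightlike direction. No restriction is placed on the dimension, the degree, or the causal type of the hypersurface. For spacelike graphs in a timelike direction, the theorem of Calabi and Cheng--Yau allows only hyperplanes. In Euclidean space, Li, Ma, and Zhu recently proved that polynomial minimal graphs are hyperplanes. In the present setting there are nonplanar solutions of every degree greater than one.

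We show that a polynomial solution of the Lorentzian zero mean curvature equation on $\R^n$ is affine or equals $x_1+h(x_2)$ in suitable orthonormal coordinates. This is deduced from a classification of the polynomial graphs in a lightlike direction, which form two explicit families. In both cases a single spacelike point forces the graph to be a hyperplane, with one exception: the cylinder over Cayley's ruled cubic.
\end{abstract}
\maketitle

\section{Introduction}

A Bernstein theorem asserts that a geometric equation has no entire solutions other than the obvious ones. For the minimal surface equation on $\R^n$ this is true when $n\le 7$ and false when $n\ge 8$ \cite{BDGG69}. L.~Simon \cite{Sim97} asked whether a counterexample can be a polynomial. After partial results by Guo \cite{Guo26} and others, Li, Ma, and Zhu \cite{LMZ26} proved that it cannot. The purpose of this paper is to solve the corresponding problem in Minkowski space.

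Let $\bL^{n+1}$ denote $\R^{n+1}$ with the metric $-dt^2+|dx|^2$, let $\Sigma\subset\bL^{n+1}$ be a hypersurface with defining function $\Phi$, and set $B:=\langle d\Phi,d\Phi\rangle$. A point of $\Sigma$ is spacelike, lightlike, or timelike according as $B$ is negative, zero, or positive there. The hypersurface has {\it zero mean curvature} if
\begin{equation}\label{zmc}
\langle d\Phi,dB\rangle=2B\,\Box\Phi\quad\text{on }\Sigma.
\end{equation}
Away from the lightlike points this is the usual notion. For a graph $t=f(x)$, equation \eqref{zmc} reads
\begin{equation}\label{time}
(1-|\nabla f|^2)\,\Delta f+\sum_{i,j=1}^n f_{x_i}f_{x_j}f_{x_ix_j}=0.
\end{equation}
Calabi \cite{Cal70} (for $n\le4$) and Cheng and Yau \cite{CY76} showed that an entire solution of \eqref{time} is affine if all points of its graph are spacelike. By \cite{AHUY21}, it is enough that none of them is timelike. Without a causal hypothesis the equation changes type, and rigidity fails already for $n=2$. Kobayashi \cite{Kob83} found entire solutions, such as $x_1\tanh x_2$, with both spacelike and timelike points, and large families of these were constructed in \cite{FKKRUY16}. There are also the well known solutions $x_1+h(x_2)$, where $h$ is arbitrary.

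To our knowledge, it has not been decided whether \eqref{time} has polynomial solutions other than these last ones and the affine functions. Our first result answers this question.

\begin{theorem}\label{main}
Let $f$ be a real polynomial on $\R^n$ satisfying \eqref{time}. Then either $f$ is affine or, after an orthogonal change of coordinates,
$$
f(x)=x_1+h(x_2)
$$
for some polynomial $h$ in one variable.
\end{theorem}

The conclusion does not extend to rational functions, even those without real poles.

\begin{example}\label{exrat}
The function
$$
f(y,z_1,z_2):=\frac{(1-y^2)z_1+2yz_2}{1+y^2}
$$
solves \eqref{time} on all of $\R^3$, and it is not of the form $x_1+h(x_2)$ in any orthonormal coordinates. This is verified in Section \ref{examples}.
\end{example}

We shall obtain Theorem \ref{main} from a more general result on graphs in a lightlike direction. To state it, we write the metric of $\bL^{m+2}$ as $|dx|^2-2\,du\,dv$, where $x\in\R^m$, and consider hypersurfaces $v=\varphi(u,x)$. With $\nabla$ and $\Delta$ acting on $x$ only, \eqref{zmc} becomes
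\begin{equation}\label{null}
B_u+\nabla\varphi\cdot\nabla B=2B\,\Delta\varphi,\qquad B=|\nabla\varphi|^2+2\varphi_u.
\end{equation}
This is the equation of a relativistic membrane in the light-cone gauge. Where $B>0$, it describes the potential flow of a Chaplygin gas with velocity $\nabla\varphi$ and density $B^{-1/2}$; see Bordemann and Hoppe \cite{BH93}. The substitution $\varphi=f(x)-u/2$ turns \eqref{null} into \eqref{time}, and $\varphi=f(x)+u/2$ turns it into the Euclidean minimal surface equation. Thus both polynomial Bernstein problems are special cases of the one solved by the following theorem.

\begin{theorem}\label{general}
A real polynomial $\varphi(u,x)$ on $\R\times\R^m$ satisfies \eqref{null} if and only if one of the following holds.
\begin{itemize}
\item[(i)] There are $a,b\in\R^m$ and $c_0,c_1\in\R$ such that
$$
\varphi=(a+ub)\cdot x-\tfrac13|b|^2u^3-(a\cdot b)u^2+c_1u+c_0.
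$$
\item[(ii)] There are orthonormal coordinates $x=(y,z)\in\R\times\R^{m-1}$, a number $\alpha\in\R$, and polynomials $\beta\colon\R\to\R^{m-1}$ and $h\colon\R\to\R$ such that
$$
\varphi=\beta(\eta)\cdot z+h(\eta)+\tfrac12u\big(\alpha^2-|\beta(\eta)|^2\big),\qquad \eta:=y-\alpha u.
$$
\end{itemize}
In case {\rm (ii)}, we have $B=(\varphi_y-\alpha)^2$.
\end{theorem}

For polynomial graphs, therefore, the causal hypothesis in the theorem of Calabi and Cheng--Yau is needed at only one point.

\begin{corollary}\label{onepoint}
Let $\Sigma\subset\bL^{n+1}$, $n\ge2$, be a hypersurface of zero mean curvature which is the graph of a real polynomial in a timelike or lightlike direction. Assume that $\Sigma$ has a spacelike point. Then either $\Sigma$ is a hyperplane, or the direction is lightlike and $\Sigma$ is congruent to
\begin{equation}\label{cayley}
v=ux_1-\tfrac13u^3.
\end{equation}
\end{corollary}

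In $\bL^3$, the surface \eqref{cayley} is Cayley's ruled cubic, whose spacelike part occurs in \cite{Kob83}. It has $B=2x_1-u^2$, so it does change type. The next example shows that polynomial dependence on $u$ is essential in Theorem \ref{general} and Corollary \ref{onepoint}.

\begin{example}\label{extanh}
The function
$$
\varphi(u,x):=\tfrac12x_1^2\tanh u-\tfrac12\int_0^u\cosh^2s\,ds
$$
is real-analytic on $\R\times\R^m$ and quadratic in $x$. It satisfies \eqref{null}, and $B=x_1^2-\cosh^2u$ takes both signs.
\end{example}

Our proof uses one result of Li, Ma, and Zhu, namely their description of the homogeneous polynomials all of whose level sets are minimal (Theorem \ref{lmz} below). It identifies the part of highest degree of a solution. In the Euclidean case they then conclude by the monotonicity formula, which is not available here. We control the lower order terms instead by a Newton polygon argument and Liouville's theorem. For \eqref{null} there is the further difficulty that the direction of fastest growth might rotate with $u$. This is excluded by a focusing argument for a Riccati equation.

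We finally mention that graphs in a {\it spacelike} direction are not classified in this paper. They include additional solutions, such as $x_m=\sum_{j<m}a_j(u)x_j+a_0(u)$ with arbitrary polynomials $a_j$, and Theorem \ref{lmz} does not apply to their parts of highest degree.

\section{Preliminaries}

This section contains the result that we quote from \cite{LMZ26} and two elementary lemmas. For a function $\psi$ of $x\in\R^m$, we set
$$
\E(\psi):=|\nabla\psi|^2\Delta\psi-\sum_{i,j}\psi_{x_i}\psi_{x_j}\psi_{x_ix_j}.
$$
Written out, equation \eqref{null} is
\begin{equation}\label{expanded}
\E(\varphi)+2\big(\varphi_u\,\Delta\varphi-\nabla\varphi\cdot\nabla\varphi_u\big)-\varphi_{uu}=0.
\end{equation}
The following is the case $q=1$ of \cite[Corollary 4.1]{LMZ26}.

\begin{theorem}[Li--Ma--Zhu]\label{lmz}
Let $P$ be a nonzero real homogeneous polynomial of degree $d\ge2$ on $\R^m$ with $\E(P)=0$. Then $P$ is a constant multiple of the $d$-th power of a real linear function.
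\end{theorem}

In orthonormal coordinates $x=(y,z)\in\R\times\R^{m-1}$ we have $\E=\E_0+\E_z$, where $\E_z$ is the operator $\E$ in the variables $z$ alone and
$$
\E_0(\psi):=\psi_y^2\,\Delta_z\psi-2\psi_y\,\nabla_z\psi\cdot\nabla_z\psi_y+|\nabla_z\psi|^2\,\psi_{yy}.
$$
We shall assign the weight $1$ to $y$ and a weight $\omega>1$ to each $z_j$.

\begin{lemma}\label{roots}
Let $R(y,z)$ be a real polynomial, weighted homogeneous of weight $d\ge1$, in which $y^d$ has a coefficient $c\ne0$. If $\E_0(R)=0$, then $R=cy^d$.
\end{lemma}

\begin{proof}
We may assume that $c=1$. Let $S:=\{R=1\}\subset\R^m$. We claim that $R_y$ has no zeros on $S$. Suppose that $R_y(y_0,z_0)=0$ with $(y_0,z_0)\in S$. Euler's identity $yR_y+\omega z\cdot\nabla_zR=dR$ shows that $\nabla_zR(y_0,z_0)\ne0$. On the line $z=z_0$, the polynomial $p:=R_y$ satisfies
$$
|\nabla_zR|^2\,p_y=\big(2\nabla_zR\cdot\nabla_zR_y-R_y\Delta_zR\big)\,p.
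$$
This is a linear differential equation for $p$ which is regular at $y_0$. Hence $p$ vanishes on the whole line. Since $R$ is monic in $y$, this is impossible, and the claim follows.

The coefficient of $y^j$ in $R$ is zero or homogeneous of degree $(d-j)/\omega$ in $z$. Therefore
\begin{equation}\label{growth}
|y|\le C(1+|z|)^{1/\omega}\quad\text{on }S.
\end{equation}
The projection $S\to\R^{m-1}$ is thus a proper local diffeomorphism, and so it is a covering. As $(1,0)\in S$, there is a smooth function $\theta$ on $\R^{m-1}$ with $\theta(0)=1$ and $R(\theta(z),z)=1$. Differentiating twice, we find $R_y^3\,\Delta\theta=-\E_0(R)=0$. By \eqref{growth}, the harmonic function $\theta$ grows sublinearly, and hence $\theta\equiv1$. It follows that $R(1,z)\equiv1$, and by homogeneity $R=y^d$.
\end{proof}

The second lemma is a version of the classical focusing argument for the Riccati (or Raychaudhuri) equation. Vectors are columns, and a superscript $t$ denotes the transpose.

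\begin{lemma}\label{riccati}
Let $\Omega\colon\R\to\R^l$ be continuous, with values in a subspace of dimension at most $\nu$, and assume that $|\Omega(u)|=O(u^{-2})$ as $u\to+\infty$. Let $A(u)$ be a real symmetric solution of
$$
A'+A^2=\Omega\,\Omega^t
$$
defined on all of $\R$. Then $\rk A\le\nu$. Moreover, as $u\to+\infty$, every solution of $\xi'=-A\xi$ is bounded, and
$$
J(u):=\exp\int_0^u\tr A(s)\,ds=O(u^\nu).
$$
\end{lemma}

\begin{proof}
Fix a unit vector $w$, and put
$$
q:=w^tAw,\qquad r(u):=q(u)+\int_u^\infty(\Omega\cdot w)^2\,ds.
$$
Then $r'=-|Aw|^2\le-q^2$. If $r$ were negative at some point, then from that point on we would have $q\le r<0$ and $r'\le-r^2$, so $r$ would tend to $-\infty$ in finite time. Hence $r\ge0$. This gives $A(u)\ge-Cu^{-3}I$ for $u\ge1$, which implies the assertion about $\xi$.

If $\Omega\cdot w\equiv0$, then $q=r\ge0$. The function $-q(-u)$ satisfies the same differential inequality as $q$, so it is nonnegative as well. Thus $q\equiv0$, and consequently $Aw\equiv0$. This proves that $\rk A\le\nu$.

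It remains to estimate $J$, and we may assume that $\nu\ge1$. The bound on the rank gives $(\tr A)^2\le\nu\tr(A^2)$. Hence $j:=J^{1/\nu}$ satisfies $j''\le|\Omega|^2j$. Integrating twice, we obtain
$$
\frac{j(u)}u\le C+\int_1^us\,|\Omega(s)|^2\,\frac{j(s)}s\,ds,\qquad u\ge1.
$$
By Gronwall's inequality, $j(u)=O(u)$.
\end{proof}

\section{The direction of fastest growth}

Throughout this section, $\varphi$ is a real polynomial solution of \eqref{null} whose degree in $x$ is $d\ge2$. Our aim is to prove that $\varphi$ is affine along a family of parallel hyperplanes in $\R^m$ that does not move with $u$.

\begin{proposition}\label{affine}
There are orthonormal coordinates $x=(y,z)$, independent of $u$, in which
\begin{equation}\label{form}
\varphi=\beta(u,y)\cdot z+g(u,y),
\end{equation}
where $\beta$ and $g$ are polynomials with $\deg_yg=d$ and $\deg_y\beta\le d-1$.
\end{proposition}

There is nothing to prove for $m=1$, so we assume that $m\ge2$. The three terms in \eqref{expanded} have degrees at most $3d-4$, $2d-2$, and $d$ in $x$. These numbers coincide when $d=2$, and that case needs a separate argument.

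\begin{proof}[Proof of Proposition $\ref{affine}$ for $d\ge3$]
Let $P(u,x)$ be the part of $\varphi$ of degree $d$ in $x$. Then $\E(P)=0$, and Theorem \ref{lmz} applies for each real $u$ with $P(u,\cdot)\ne0$. Choose $x_0$ with $P(u,x_0)\not\equiv0$, and let $E(u)$ be the vector $\nabla P(u,x_0)$ divided by the greatest common divisor of its components. Then
$$
P(u,x)=c_*(u)\,\big(E(u)\cdot x\big)^d
$$
with a rational function $c_*\not\equiv0$, which is a polynomial by Gauss' lemma. Set
$$
\nu:=\deg E,\qquad e:=E/|E|,\qquad c:=c_*|E|^d.
$$
The functions $e$ and $c$ are real-analytic on $\R$. For large positive $u$, the vector $e$ is an analytic function of $1/u$, and we have
\begin{equation}\label{lower}
|e'(u)|=O(u^{-2}),\qquad |c(u)|\ge C^{-1}u^{d\nu}.
\end{equation}
We shall show that $\nu=0$.

Let $e_1,\dots,e_{m-1}$ be solutions of $e_j'=-(e'\cdot e_j)e$ that form an orthonormal basis of $e^\perp$ at $u=0$, and hence for every $u$. We introduce
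$$
y:=e\cdot x,\qquad z_j:=e_j\cdot x,\qquad \Omega_j:=e'\cdot e_j,\qquad \ell:=\Omega\cdot z.
$$
Note that $|\Omega|=|e'|$. The values of $E$ span a subspace $W$ of dimension at most $\nu+1$. If $w\in W^\perp$, then the numbers $w\cdot e_j$ are constant, and $\sum_j\Omega_j\,(w\cdot e_j)=e'\cdot w=0$. Therefore $\Omega$ takes its values in a fixed subspace of $\R^{m-1}$ of dimension at most $\nu$.

Write $\varphi(u,x)=\psi(u,y,z)$. Then $\psi$ is a polynomial in $(y,z)$ with coefficients that are real-analytic on $\R$, and $c(u)y^d$ is its only term of degree $d$. Equation \eqref{expanded} takes the form
\begin{equation}\label{rot}
\E(\psi)+2\big(D\psi\,\Delta\psi-\nabla\psi\cdot\nabla D\psi\big)-D^2\psi=0,
\end{equation}
where $D:=\ell\,\partial_y+\partial_u-y\,\Omega\cdot\nabla_z$.

Give $u$, $y$, and $z_j$ the weights $0$, $1$, and $\omega$, where $\omega$ is the largest number in $(1,d/2]$ for which all terms of $\psi$ have weight at most $d$. Such a number exists because the terms containing $z$ have degree less than $d$. Let $R$ be the part of $\psi$ of weight $d$. The three summands of $D$ raise weights by $\omega-1$, $0$, and $1-\omega$. We examine the terms of \eqref{rot} in turn.

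First, $\E_0(\psi)$ has weight at most $3d-2-2\omega$, while $\E_z(\psi)$ has weight at most $3d-4\omega$, which is smaller. In the middle term of \eqref{rot}, the summand $\ell\,\partial_y$ contributes nothing through the $y$-derivatives in $\Delta$ and $\nabla$, because $\ell\psi_y\psi_{yy}-\psi_y(\ell\psi_y)_y=0$. Its remaining contribution has weight at most $2d-1-\omega$. Thus the middle term equals $2(\psi_u\psi_{yy}-\psi_y\psi_{uy})$ up to terms of weight less than $2d-2$. Finally, $D^2\psi$ equals $\ell^2\psi_{yy}$ up to terms of weight less than $d+2\omega-2$. Now
$$
d+2\omega-2\le2d-2\le3d-2-2\omega,
$$
and both inequalities are strict if $\omega<d/2$. In that case, we would have $\E_0(R)=0$, while $R$ would depend on $z$ by the maximality of $\omega$. For a generic value of $u$, this contradicts Lemma \ref{roots}. Hence $\omega=d/2$, and the terms of weight $2d-2$ in \eqref{rot} give
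\begin{equation}\label{edge}
\E_0(R)+2(R_uR_{yy}-R_yR_{uy})-\ell^2R_{yy}=0.
\end{equation}

Since $\omega=d/2$, we have
$$
R=c(u)\,y^d+y^{d/2}\,a(u)\cdot z+\tfrac12z^tA(u)z,
$$
where $A$ is symmetric and $a=0$ if $d$ is odd. Moreover, $\tfrac12z^tAz$ comprises all the terms of $\psi$ that are not affine in $z$. Set
$$
T:=\tr A,\qquad \Lambda:=|\nabla_zR|^2+2R_u-\ell^2.
$$
Then \eqref{edge} says that $\partial_y(\Lambda/R_y)=T$, so that $\Lambda-TyR_y=\kappa R_y$ with $\kappa$ independent of $y$. The left side contains only the powers $y^d$, $y^{d/2}$, and $y^0$. None of these is $y^{d-1}$, since $d\ge3$, and therefore $\kappa=0$. Comparing coefficients in $\Lambda=TyR_y$, we arrive at the system
\begin{equation}\label{system}
A'+A^2=\Omega\,\Omega^t,\qquad a'+Aa=\tfrac d4\,Ta,\qquad 2c'+|a|^2=d\,Tc,
\end{equation}
which holds on all of $\R$.

We now apply Lemma \ref{riccati}. By \eqref{system}, the vector $\xi:=J^{-d/4}a$ satisfies
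$$
\xi'=-A\xi,\qquad 2\big(J^{-d/2}c\big)'=-|\xi|^2.
$$
Since $\xi$ is bounded and $J=O(u^\nu)$ as $u\to+\infty$, we obtain $c=O(u^{1+d\nu/2})$. Together with \eqref{lower}, this yields $d\nu\le2$, and hence $\nu=0$. The frame $e,e_1,\dots,e_{m-1}$ is therefore constant. Also $A=0$, because $\rk A\le\nu$. Thus $\varphi$ has the form \eqref{form}, and its part of degree $d$ in $x$ is $c(u)y^d$.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{affine}$ for $d=2$]
Now let $A(u)\not\equiv0$ denote the full Hessian of $\varphi$ with respect to $x$, and set
$$
T:=\tr A,\qquad L:=TI-A,\qquad K:=A'+A^2.
$$
The quadratic part of $B$ is $x^tKx$, and the quadratic part of \eqref{null} is
\begin{equation}\label{K}
K'=LK+KL.
\end{equation}
Let $A_ku^k$ be the leading term of $A$. The coefficient of $u^{3k}$ in \eqref{K} gives $A_k^3=(\tr A_k)A_k^2$. So every nonzero eigenvalue of $A_k$ equals $\tr A_k$, which means that there is exactly one, counted with multiplicity. We call it $c$.

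We first show that $K$ has rank one. For a matrix $M$, define operators on $\bigwedge^2\C^m$ by
\begin{align*}
M^{(2)}(w\wedge w')&:=Mw\wedge Mw',\\
M^{[2]}(w\wedge w')&:=Mw\wedge w'+w\wedge Mw'.
\end{align*}
By \eqref{K}, the polynomial $F:=\tr\big((K^{(2)})^2\big)$ satisfies
$$
F'=4\tr\big(L^{[2]}(K^{(2)})^2\big).
$$
The eigenvalues of the symmetric operator $L^{[2]}$ are $2T-\lambda_i-\lambda_j$, $i<j$, where the $\lambda_i$ are those of $A$. After division by $cu^k$, each of them tends to $1$ or $2$ as $u\to+\infty$. Hence $|F'|\ge|c|u^kF$ for large $u$. For a nonnegative polynomial this is possible only if $F\equiv0$, and so $\rk K\le1$.

Since $\tr K>0$ for large $u$, we can write $K(u_0)=\sigma_0\sigma_0^t$ with $u_0\in\R$ and $0\ne\sigma_0\in\R^m$. Let $\sigma$ be the solution of $\sigma'=L\sigma$ with $\sigma(u_0)=\sigma_0$. It is entire and has no zeros in $\C$. By uniqueness for \eqref{K}, we have $K=\sigma\sigma^t$. As $K$ has degree $2k$, it follows that $\sigma$ is a real polynomial of degree $k$. We have obtained
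\begin{equation}\label{Asigma}
A'=\sigma\sigma^t-A^2,\qquad\sigma'=T\sigma-A\sigma.
\end{equation}

For a fixed $w\in\C^m$, it follows from \eqref{Asigma} that $\zeta:=Aw\wedge\sigma$ solves the linear equation $\zeta'=T\zeta-A^{[2]}\zeta$. Consequently, if $Aw$ is a multiple of $\sigma$ at one point of $\C$, then $Aw=\mu\sigma$ everywhere. The rational function $\mu$ has no poles and is bounded at infinity, so it is constant.

In particular, the kernel of $A(u)$ does not depend on $u\in\C$. It is defined over $\R$, and it is orthogonal to $\sigma$ by \eqref{Asigma}. Let $V\subset\R^m$ be its orthogonal complement, and let $A_V$ be the restriction of $A$ to $V$. The polynomial $\det A_V$ has no complex zeros and is therefore constant. By the preceding paragraph, the real vector $e:=A_V^{-1}\sigma$ is constant too. From \eqref{Asigma} we get $(A_V^{-1})'=I-ee^t$, that is,
$$
A_V^{-1}(u)=u\,(I-ee^t)+A_V^{-1}(0).
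$$
The coefficient of $u^{\dim V}$ in the determinant of this matrix is $1-|e|^2$. Hence $|e|=1$.

Let $\Pi$ be the orthogonal projection of $\R^m$ onto $e^\perp$. Since $\sigma=Ae$, the first equation in \eqref{Asigma} becomes $A'=-A\Pi A$. Thus the real symmetric polynomial matrix $S:=\Pi A\Pi$ satisfies $S'=-S^2$, and a comparison of degrees shows that $S=0$. This proves \eqref{form} with $y=e\cdot x$. Finally, $A_k$ has rank one and $\Pi A_k\Pi=0$, so $A_k=c\,ee^t$. Hence $\deg_yg=2$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{general}}

By Proposition \ref{affine}, it remains to find the solutions of the form \eqref{form}. We first show that $\beta$ depends on only one variable.

\begin{lemma}\label{travel}
In \eqref{form}, $\beta$ is a polynomial in $y-\gamma(u)$ for some real polynomial $\gamma$.
\end{lemma}

\begin{proof}
Set $M:=|\beta|^2+2g_u$. When \eqref{form} is substituted into \eqref{expanded}, the terms quadratic and linear in $z$ give
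\begin{gather}
(\beta_u\cdot z)(\beta_{yy}\cdot z)=(\beta_y\cdot z)(\beta_{uy}\cdot z),\label{z2}\\
M\beta_{yy}+2g_{yy}\beta_u-M_y\beta_y-2g_y\beta_{uy}=\beta_{uu}.\label{z1}
\end{gather}
Recall that $g_{yy}\not\equiv0$. If $\beta_y\equiv0$, then $2g_{yy}\beta_u=\beta_{uu}$, and a comparison of degrees in $u$ shows that $\beta$ is constant. We may therefore assume that $\beta_y\not\equiv0$.

Suppose that $\zeta:=\beta_u\wedge\beta_y\not\equiv0$. By \eqref{z2} and unique factorization in $\R(u,y)[z]$, there is a rational function $\rho(u,y)$ with $\beta_{yy}=\rho\beta_y$ and $\beta_{uy}=\rho\beta_u$. Cross differentiation gives $\rho_u\beta_y=\rho_y\beta_u$. Hence $\rho$ is constant, and this constant is zero because $\beta$ is a polynomial. Taking the exterior product of \eqref{z1} with $\beta_y$, we now find $2g_{yy}\zeta=\zeta_u$. This is again ruled out by the degrees in $u$.

Thus $\beta_u=-\kappa\beta_y$ for a rational function $\kappa$, and \eqref{z2} implies that $\kappa_y=0$. Write $\beta=\sum_{j\le l}\beta_j(u)y^j$ with $l\ge1$ and $\beta_l\not\equiv0$. Then $\beta_l'=0$ and $\beta_{l-1}'=-l\kappa\beta_l$, so $\kappa$ is a polynomial. Any primitive $\gamma$ of $\kappa$ has the required property.
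\end{proof}

We next rewrite the equation in the variables $u$, $\eta:=y-\gamma(u)$, and $z$. A dot will denote differentiation with respect to $u$ at fixed $\eta$. For $\varphi=\beta(\eta)\cdot z+g$, set
$$
q:=\varphi_\eta-\gamma',\qquad N:=|\beta|^2+2\dot g-(\gamma')^2.
$$
Then $N$ does not depend on $z$, and
\begin{equation}\label{BN}
B=q^2+N,\qquad N_\eta=2\beta\cdot\beta_\eta+2\dot q+2\gamma''.
\end{equation}
Equation \eqref{null} reads $\dot B+qB_\eta+\beta\cdot\nabla_zB=2Bq_\eta$. In view of \eqref{BN}, it is equivalent to
\begin{equation}\label{reduced}
Nq_\eta-(N_\eta-\gamma'')\,q=\tfrac12\dot N.
\end{equation}
This computation is valid for arbitrary smooth $\beta$, $g$, and $\gamma$.

\begin{proof}[Proof of Theorem $\ref{general}$]
For $\varphi=p(u)\cdot x+p_0(u)$, equation \eqref{expanded} amounts to $p''=0$ and $p_0''=-2p\cdot p'$. Hence the solutions of degree at most one in $x$ are exactly those in (i). For the functions in (ii), we have $\gamma=\alpha u$ and $N=0$. They therefore satisfy \eqref{reduced}, and $B=q^2=(\varphi_y-\alpha)^2$.

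Conversely, let $\varphi$ be a solution of degree $d\ge2$ in $x$, written as in Proposition \ref{affine} and Lemma \ref{travel}. Note that $q$ has degree $d-1$ in $\eta$. It suffices to prove that $N\equiv0$ for a suitable choice of $\gamma$. Indeed, \eqref{reduced} then gives $\gamma''=0$, and we may take $\gamma=\alpha u$. Integrating $2\dot g=\alpha^2-|\beta|^2$, we obtain (ii).

Assume first that $\beta$ is not constant. Let $b(\eta)$ be a nonzero component of $\beta_\eta$, and let $r:=q|_{z=0}$. The terms linear in $z$ in \eqref{reduced} give $Nb_\eta=(N_\eta-\gamma'')b$. If we multiply \eqref{reduced} by $b$ and set $z=0$, we thus get
$$
2N\,(br_\eta-b_\eta r)=b\,\dot N.
$$
The expression in parentheses is not identically zero, since $\deg b\le d-2$ and $\deg_\eta r=d-1$. A comparison of degrees in $u$ shows that $N\equiv0$.

Assume now that $\beta$ is constant, so that $\gamma$ is at our disposal. Let $c(u)$ be the coefficient of $y^d$ in $g$. With $\gamma=0$, the coefficient of $\eta^{2d-2}$ in \eqref{reduced} gives $cc'=0$ if $d\ge3$, and $-4cc'=c''$ if $d=2$. In either case, $c$ is constant. We can therefore choose the polynomial $\gamma$ so that $g$ contains no term in $\eta^{d-1}$. Suppose that $N\not\equiv0$ for this choice, and write
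$$
N=\sum_{j=0}^sN_j(u)\,\eta^j,\qquad q=\sum_{j=0}^{d-1}q_j(u)\,\eta^j,
$$
where $N_s\not\equiv0$. We have $s\le d-2$ and $q_{d-1}=dc$. Hence $Nq_\eta-N_\eta q$ has degree exactly $s+d-2$ in $\eta$. The other terms in \eqref{reduced} have degree at most $d-1$, and so $s\le1$.

If $s=0$, then the coefficient of $\eta^{d-1}$ in \eqref{reduced} gives $\gamma''=0$. We are left with $2Nq_\eta=\dot N$, which is impossible for reasons of degree in $u$.

If $s=1$, then $d\ge3$ and $q_{d-2}=0$. The coefficient of $\eta^{d-1}$ gives $\gamma''=-(d-2)N_1$, so that \eqref{reduced} and \eqref{BN} become
$$
Nq_\eta-(d-1)N_1q=\tfrac12\dot N,\qquad 2\dot q=(2d-3)N_1.
$$
By the second equation, $q_1$ is constant and $\deg q_0=\deg N_1+1$. The coefficient of $\eta^{d-2}$ in the first equation shows that $d(d-1)cN_0$ equals $\frac12N_1'$ if $d=3$, and vanishes if $d>3$. Thus $N_0\equiv0$ or $\deg N_0<\deg N_1$. The constant term of the first equation is
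$$
N_0q_1-(d-1)N_1q_0=\tfrac12N_0'.
$$
Here $N_1q_0$ has larger degree than the other two terms. This contradiction shows that $N\equiv0$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
Suppose that $f$ is not affine. The polynomial $\varphi:=f(x)-u/2$ solves \eqref{null} with $m=n$, and so it is given by case (ii) of Theorem \ref{general}. Differentiating that formula, we obtain
$$
\nabla_zf=\beta(y-\alpha u),\qquad -1=\alpha^2-|\beta(y-\alpha u)|^2-2\alpha f_y.
$$
If $\alpha\ne0$, then the first identity forces $\beta$ to be constant. The second then shows that $f_y$ is constant, so $f$ would be affine. Hence $\alpha=0$ and $|\beta|\equiv1$. Being a real polynomial, $\beta$ is a constant unit vector, and $f=\beta\cdot z+h(y)$.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{onepoint}$]
We have $B\ge0$ for $f=x_1+h(x_2)$, and also in case (ii) of Theorem \ref{general}. So if $\Sigma$ is not a hyperplane, it is given by case (i) with $b\ne0$. The isometry
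$$
(u,v,x)\mapsto\big(u,\ v-a\cdot x+\tfrac12|a|^2u,\ x-ua\big)
$$
reduces this to the case $a=0$. Translations in $x$ and $v$ remove $c_1$ and $c_0$, and an orthogonal change of $x$ gives $b\cdot x=|b|x_1$. The boost $(u,v)\mapsto(|b|^{1/2}u,|b|^{-1/2}v)$ then takes $\Sigma$ to \eqref{cayley}.
\end{proof}

\section{Proofs of the claims in Examples \ref{exrat} and \ref{extanh}}\label{examples}

In Example \ref{exrat}, we have $f=\beta(y)\cdot z$ with $|\beta|\equiv1$. For $\varphi=f-u/2$ and $\gamma=0$, this gives $N=0$. Hence \eqref{reduced} holds, and $f$ solves \eqref{time}. The gradient of a function $x_1+h(x_2)$ takes its values in a line, whereas $\nabla_zf=\beta(y)$ traces an arc of a circle. So $f$ is not of that form.

In Example \ref{extanh}, we have $\Delta\varphi=\tanh u$ and
$$
B=x_1^2\tanh^2u+\frac{x_1^2}{\cosh^2u}-\cosh^2u=x_1^2-\cosh^2u.
$$
It follows that
$$
B_u+\nabla\varphi\cdot\nabla B=-2\cosh u\sinh u+2x_1^2\tanh u=2B\tanh u,
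$$
which is \eqref{null}.

\end{document}
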